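\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumerate}
\usepackage{titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\minisec}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\Pin}{\mathcal{P}}
\newcommand{\Fac}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}

\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\title{\sc Simple Permutations: The Complexity of Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that deciding whether a finitely based permutation class contains infinitely many simple permutations is NP-complete, and that for a basis with $k$ elements of total length $n$ it can be done in time $2^{O(k)}n$. The dependence on $k$ is best possible under the Exponential Time Hypothesis.
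\end{abstract}

\section{Introduction}\label{sec-intro}

Albert and Atkinson~\cite{AA} showed that a permutation class with only finitely many simple permutations has an algebraic generating function, and Brignall, Ru\v{s}kuc, and Vatter~\cite{BRV} showed that this hypothesis is decidable from a finite basis. Their procedure takes doubly exponential time. Bassino, Bouvel, Pierrot, and Rossin gave an $O(n\log n)$ algorithm for bases consisting of simple permutations~\cite{BBPR1}, and later an algorithm for arbitrary bases~\cite{BBPR2} that runs in time
$$
O(n\log n+s^{2k}).
$$
Here and throughout, $n$ is the total length of the basis, $k$ is the number of basis elements that are pin permutations (defined below), and $s$ is the greatest length of such an element. To our knowledge this is the best bound to date, and no hardness result has been proved. We remove $k$ from the exponent of $s$, and show that the exponential dependence which remains is to be expected:

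\begin{theorem}\label{thm-main}
Consider the problem of deciding whether the permutation class with a given finite basis contains infinitely many simple permutations.
\begin{enumerate}[(a)]
\item It can be solved in time $O(n+2^{O(k)}s)$.
\item It is NP-complete.
\item It cannot be solved in time $2^{o(k)}n^{O(1)}$ unless the Exponential Time Hypothesis fails.
\end{enumerate}
\end{theorem}

In particular, the problem takes linear time for each fixed $k$ and polynomial time when $k=O(\log n)$. Running times refer to the usual word RAM.

\minisec{Permutation classes}
We identify a permutation $\pi$ with its plot $\{(i,\pi(i))\}$, and identify two finite point sets if their points are arranged in the same way horizontally and vertically. Then $\pi$ {\it contains\/} $\sigma$ if some subset of $\pi$ forms $\sigma$, and {\it avoids\/} $\sigma$ otherwise. A {\it permutation class\/} is a set of permutations closed downwards under containment; we allow the empty permutation, $\emptyset$, as a member. For a finite set $B$ of nonempty permutations, $\Av(B)$ is the class of permutations avoiding every element of $B$, and $B$ is its {\it basis\/} if $B$ is an antichain. Our algorithms accept any finite $B$, while our lower bounds hold for antichains. The {\it symmetries\/} of a permutation or class are its images under the eight symmetries of the square.

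\minisec{Simple permutations}
An {\it interval\/} of $\pi$ is a set of entries that are contiguous both in position and in value, and $\pi$ is {\it simple\/} if each of its intervals is empty, a single entry, or the whole of $\pi$. Three sources of long simple permutations concern us. The first consists of the {\it parallel alternations\/}, which we take to be the symmetries of the permutations
$$
2,4,\dots,2m,\,1,3,\dots,2m-1.
$$
The second consists of the {\it wedge simple permutations\/}, the symmetries of
\begin{align*}
&m+1,\,m-1,\,m+2,\,m-2,\,\dots,\,2m-1,\,1,\,2m,\,m&&\text{(type 1)},\\
&2,4,\dots,2m,\,2m-3,\,2m-5,\dots,1,\,2m-1&&\text{(type 2)}.
\end{align*}
(The literature also admits variants of these with an entry or two more or fewer. This makes no difference to whether a class contains arbitrarily long ones.)

The third consists of the {\it proper pin sequences\/}. These are the sequences of points $p_1,\dots,p_m$ in which each $p_j$ lies outside the smallest axis-parallel rectangle containing $p_1,\dots,p_{j-1}$ and, for $j\ge3$, the horizontal or the vertical line through $p_j$ separates $p_{j-1}$ from $p_1,\dots,p_{j-2}$. A {\it pin permutation\/} is a permutation contained in some proper pin sequence.

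\begin{theorem}[Brignall, Huczynska, and Vatter~\cite{BHV}; see also \cite{BRV,BBPR2}]\label{thm-three}
A permutation class contains infinitely many simple permutations if and only if it contains arbitrarily long parallel alternations, wedge simple permutations, or proper pin sequences.
\end{theorem}

As in \cite{BRV} and \cite{BBPR2}, the difficulty lies with the pin sequences. Both papers build an automaton that recognises the pin sequences in the class. We show instead that each basis element can be accounted for by a bounded number of forbidden factors (Section~\ref{sec-shells}), and that one list of $2^{O(k)}$ periodic words contains a word avoiding any avoidable set of $O(k)$ factors (Section~\ref{sec-periodic}). The upper bounds follow in Section~\ref{sec-algorithm}, and the lower bounds are proved in Section~\ref{sec-hardness}.

\section{Alternations and Wedges}\label{sec-easy}

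For the first two families there is an explicit test.

\begin{proposition}[Brignall, Ru\v{s}kuc, and Vatter~{\cite[Section 2]{BRV}}]\label{prop-easy}
There are only finitely many parallel alternations and wedge simple permutations in $\Av(B)$ if and only if $B$ meets every symmetry of each of the classes
\begin{gather*}
\Av(123,2413,3412),\\
\Av(1243,1324,1423,1432,2431,3124,4123,4132,4231,4312),\\
\Av(2134,2143,3124,3142,3241,3412,4123,4132,4231,4312).
\end{gather*}
\end{proposition}

Guillemot and Marx~\cite{GM} proved that containment of a fixed pattern can be tested in linear time, so this condition can be checked in time $O(n)$.

For the lower bounds we need one fixed set of patterns that excludes both families. Call an entry of a permutation a {\it summit\/} if it has at least three smaller entries to its left and at least three to its right. Let $B_0$ consist of $234561$, $165432$, and all permutations of length $7$ whose fourth entry is $7$. A permutation avoids the elements of length $7$ precisely when it has no summit.

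\begin{proposition}\label{prop-B0}
The class $\Av(B_0)$ contains only finitely many parallel alternations and wedge simple permutations.
\end{proposition}
\begin{proof}
A long parallel alternation has a summit in each of its orientations. A wedge simple permutation is a wedge of two monotone arms together with one extra point. If a long wedge opens to the left or to the right then an entry in the middle of its upper arm is a summit, and if it opens downwards then its apex is a summit. Suppose that it opens upwards. In type 1 the extra point is the highest entry and lies between the arms, so it is a summit. In type 2 the extra point is the second lowest entry and is either rightmost or leftmost. It then forms $234561$ with the right arm or $165432$ with the left arm.
\end{proof}

\section{Shells}\label{sec-shells}

A {\it direction word\/} is a finite or infinite word over $\{L,R,U,D\}$ (left, right, up, down) whose letters are alternately horizontal and vertical. A {\it factor\/} of a word is a finite block of consecutive letters, and a word {\it avoids\/} a set $F$ if none of its factors lies in $F$.

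Let $\tau$ be a permutation, possibly empty, and let $f=f_0f_1\cdots f_m$ be a direction word with $m\ge1$. Starting from the plot of $\tau$, add points $p_1,\dots,p_m$ in turn so that:
\begin{enumerate}[(P1)]
\item in the direction $f_j$, the point $p_j$ lies beyond all earlier points;
\item in the direction $f_{j-1}$, the point $p_j$ lies beyond all earlier points except that, if $j\ge2$, it falls short of $p_{j-1}$.
\end{enumerate}
The earlier points include those of $\tau$. These rules determine a permutation, which we denote by $\tau*f$, and the points of $\tau$ form an interval in it. We say that $f$ is a {\it shell\/} of $\sigma$ if $\sigma=\tau*f$ for some $\tau$. For example, $3214=21*RUL=321*RU$, so $RUL$ and $RU$ are both shells of $3214$.

When $\tau$ is empty, $p_1,\dots,p_m$ is a proper pin sequence. Every proper pin sequence arises in this way: this is \cite[Lemma 3.1]{BRV}, once the numeral that begins a strict pin word is replaced by the two directions naming its quadrant, as is done in \cite{BBPR2}.

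An infinite direction word $x=x_0x_1\cdots$ similarly gives an infinite sequence of {\it pins\/} $p_1,p_2,\dots$, and we write $\Pin(x)$ for the class of permutations formed by its finite subsets. Deleting a prefix of $x$ deletes some initial pins, and so cannot enlarge $\Pin(x)$. We call $\{x_{j-1},x_j\}$ the {\it quadrant\/} of $p_j$. By (P1) and (P2),
\begin{equation}\label{eq-quadrant}
\text{if $i\le j-2$ then $p_j$ lies beyond $p_i$ in both directions of its quadrant.}
\end{equation}

The operation $*$ is a case of the box sum used by Jarvis~\cite{J} and by Brignall and Jarvis~\cite{BJ} to study the classes $\Pin(x)$. Our first lemma is a form of their pin decomposition, which in turn goes back to the order on pin words in \cite{BRV}.

\begin{lemma}\label{lem-runs}
Let $x$ be an infinite direction word.
\begin{enumerate}[(a)]
\item Every nonempty $\sigma\in\Pin(x)$ has a shell that is a factor of $x$.
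\item If $\tau\in\Pin(x)$ and $f$, of length at least two, occurs infinitely often in $x$, then $\tau*f\in\Pin(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\tau$ is formed by pins with indices at most $a-2$. By (P1) and (P2), these pins together with $p_a,\dots,p_b$ form $\tau*x_{a-1}\cdots x_b$. For (a), take a copy of $\sigma$ among the pins and let $p_a,\dots,p_b$ be its last maximal run of consecutive pins. For (b), take a copy of $\tau$ and a sufficiently late occurrence $x_{a-1}\cdots x_b$ of $f$.
\end{proof}

A pin permutation can be built in exponentially many ways, but it has few shells. We see this by working from the outside in, which is also the order in which the automata of \cite{BBPR2} read pin words.

\begin{lemma}\label{lem-peel}
Let $\sigma$ be a nonempty permutation and $d$ a direction.
\begin{enumerate}[(a)]
\item At most $14$ shells of $\sigma$ end in $d$. Thus $\sigma$ has at most $56$ shells.
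\item If $f_0\cdots f_m$ is a shell of $\sigma$ ending in $d$, and $m\ge3$, then every shell of $\sigma$ ending in $d$ has $f_3\cdots f_m$ as a suffix.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\sigma=\tau*f_0\cdots f_m$ with $f_m=d$, and let $S_j$ consist of the points of $\tau$ and $p_1,\dots,p_j$. Suppose that for some $j\ge1$ we know the set $S_j$ and the letter $f_j$, though not the value of $j$, and that $|S_j|\ge4$. By (P1), $p_j$ is the extreme point of $S_j$ in the direction $f_j$. List the points of $S_j$ in order along the axis perpendicular to $f_j$. By (P2), $p_j$ is first or last in this list if $j=1$, and is second or penultimate if $j\ge2$. In either case $f_{j-1}$ points towards the nearer end. These four positions are distinct, so we can read off $S_{j-1}$, the letter $f_{j-1}$, and whether $j=1$.

Repeating this step, starting from $S_m=\sigma$ and $f_m=d$, gives a procedure that depends only on $\sigma$ and $d$. We call it {\it peeling\/}. It halts in one of three ways.
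\begin{itemize}
\item The extreme point is in none of the four positions. Then no shell ends in $d$.
\item We find that $j=1$. Then the word that has been read is a shell, since (P1) and (P2) have been checked at each step, and it is the only one ending in $d$.
\item At most three points remain. Then $j\le3$, so there are at most $2+4+8$ possibilities for the unread letters $f_0\cdots f_{j-1}$. Which of these give shells can be determined from the remaining points and the letter $f_j$.
\end{itemize}
This proves (a). For (b), since $|S_j|\ge j$, the procedure carries out the steps $j=m,m-1,\dots,4$ without halting, and so it reads $f_3\cdots f_m$.
\end{proof}

We can now express the presence of long pin sequences in terms of forbidden factors. For a nonempty word $u$ we write $u^\infty=uuu\cdots$, and we call such words {\it periodic\/}. A reduction to periodic words was used for the analogous problem on graphs by Brignall, Choi, Jeong, and Oum~\cite{BCJO}.

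\begin{proposition}\label{prop-criterion}
For a finite set $B$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Av(B)$ contains arbitrarily long proper pin sequences.
\item One can choose a nonempty interval $\sigma_\beta$ of each $\beta\in B$ so that some infinite direction word avoids all shells of all the $\sigma_\beta$.
\item $\Pin(x)\subseteq\Av(B)$ for some periodic direction word $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (i). By K\H{o}nig's lemma there is an infinite direction word $x$ with $\Pin(x)\subseteq\Av(B)$. Let $\ell$ bound the lengths of the elements of $B$. After deleting a prefix, we may assume that every factor of $x$ of length at most $\ell+1$ occurs infinitely often. No $\beta\in B$ lies in $\Pin(x)$, so we may take $\sigma_\beta$ to be a shortest interval of $\beta$ that does not lie in $\Pin(x)$. Suppose that $\sigma_\beta=\tau*f$ for a factor $f$ of $x$. Then $\tau$ is a shorter interval of $\beta$, so $\tau\in\Pin(x)$, and $f$ has length at most $\ell+1$. Lemma~\ref{lem-runs}(b) gives $\sigma_\beta\in\Pin(x)$, a contradiction. Thus (ii) holds.

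Assume (ii), and let $r\ge2$ bound the lengths of the shells. In the word provided by (ii) some factor of length $r$ occurs twice. Let $u$ run from the start of one occurrence to just before the start of another. Every factor of $u^\infty$ of length at most $r$ is a factor of the original word, so $u^\infty$ is a direction word that avoids the shells. By Lemma~\ref{lem-runs}(a), $\Pin(u^\infty)$ contains no $\sigma_\beta$, and hence no $\beta$. Thus (iii) holds, and (iii) clearly implies (i).
\end{proof}

\section{Periodic Words}\label{sec-periodic}

The shells in Proposition~\ref{prop-criterion} may be long, but there are few of them. Here we show that their number alone limits the periodic words that must be considered. All words in this section are over $\{L,R,U,D\}$.

Let $x$ be a periodic word and $\Fac$ its set of factors, including the empty word. It is convenient to extend $x$ periodically to the left, which does not change $\Fac$. A {\it minimal absent word\/} of $x$ is a word $avb\notin\Fac$, where $a$ and $b$ are letters, such that $av$ and $vb$ lie in $\Fac$. A factor $v$ is {\it bispecial\/} if $av\in\Fac$ for at least two letters $a$ and $vb\in\Fac$ for at least two letters $b$.

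Chelnokov~\cite{C} proved that if a periodic word is the {\it only\/} two-sided infinite word avoiding $F$, then it has at most $|F|$ minimal absent words (see \cite[Section 2]{BC}). We need this conclusion without uniqueness, and obtain it by minimising the period.

\begin{lemma}\label{lem-shortest}
Let $F$ be a finite set of words, and let $u$ be a shortest nonempty word such that $x=u^\infty$ avoids $F$. Then $x$ has at most $|F|$ minimal absent words.
\end{lemma}
\begin{proof}
For each $f\in F$ choose a shortest factor $\mu(f)$ of $f$ that is not in $\Fac$. It suffices to show that every minimal absent word $avb$ is one of the $\mu(f)$. Suppose that $avb$ is not.

Write $x[i,j)$ for $x_i\cdots x_{j-1}$. Choose positions $i$ and $j$ at which $v$ begins, the occurrence at $i$ being followed by $b$ and the occurrence at $j$ being preceded by $a$. Since $avb\notin\Fac$, these positions are distinct modulo $|u|$, so we may assume that $i<j<i+|u|$. Let $y$ be the two-sided word with period $j-i$ that agrees with $x$ on $[i,j)$. As $v$ occurs in $x$ at both $i$ and $j$, the factor $x[i,j+|v|)$ has period $j-i$, and so $y$ agrees with $x$ on all of $[i,j+|v|)$. Moreover $y_{j+|v|}=y_{i+|v|}=b$, so $y[j-1,j+|v|+1)=avb$.

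Every factor of $y$ has an occurrence beginning in $[i,j)$. If this occurrence ends before position $j+|v|$ then the factor lies in $\Fac$, and otherwise the factor contains $avb$. Hence if some $f\in F$ were a factor of $y$, then $\mu(f)$ would contain $avb$, and would equal $avb$ by its minimality. So $y$ avoids $F$. But $y$ has period $j-i<|u|$, contrary to the choice of $u$.
\end{proof}

The next lemma is essentially due to Chelnokov~\cite{C}, and over two letters the sharp bound on the period is a Fibonacci number (Bogdanov and Chelnokov~\cite{BC}; Lavrov~\cite{La}). We include a proof of the crude form that we need, beginning with a count of extensions in the manner of Cassaigne~\cite{Ca}.

\begin{lemma}\label{lem-bispecial}
If a periodic direction word $x$ has at most $t$ minimal absent words, then it has at most $t$ bispecial factors, and its least period is at most $4^t$.
\end{lemma}
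\begin{proof}
For $v\in\Fac$, let $l(v)$, $r(v)$, and $e(v)$ count the words in $\Fac$ of the forms $av$, $vb$, and $avb$, respectively. There are $l(v)r(v)-e(v)$ minimal absent words of the form $avb$. If $c_\ell$ is the number of factors of length $\ell$, then $c_\ell$ is eventually constant, and so
$$
\sum_{v\in\Fac}\bigl(e(v)-l(v)-r(v)+1\bigr)=\sum_{\ell\ge0}(c_{\ell+2}-2c_{\ell+1}+c_\ell)=c_0-c_1\le0.
$$
Adding $\sum_v(l(v)r(v)-e(v))\le t$ gives $\sum_v(l(v)-1)(r(v)-1)\le t$. Every term of this last sum is nonnegative and every bispecial factor contributes at least $1$, which proves the first claim.

Let $q\ge2$ be the least period, and let $\occ(v)$ be the number of positions modulo $q$ at which $v$ occurs. Then $\occ(v)\le1$ whenever $|v|\ge q$. So if $\occ(v)\ge2$, there is a longest word $v'$ that has $v$ as a factor and satisfies $\occ(v')=\occ(v)$. This word is bispecial, because a unique extension on either side would leave $\occ$ unchanged.

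Start with the empty word $v_0$, which is bispecial and has $\occ(v_0)=q$. Given $v_i$, choose a letter $b$ with $\occ(v_ib)\ge\occ(v_i)/4$. If $\occ(v_ib)=1$ then stop, and otherwise set $v_{i+1}=(v_ib)'$. The $v_i$ are distinct bispecial factors, so there are at most $t$ of them, and therefore $q\le4^t$.
\end{proof}

Trying every word of length at most $4^t$ would take doubly exponential time. However, a periodic word is determined by what happens at its bispecial factors, and this gives a much shorter list.

\begin{proposition}\label{prop-list}
Given $t\ge8$, one can construct in time $2^{O(t)}$ a list $\W_t$ of periodic direction words, each given by a repeating block of length at most $4^t$, with the following property. If a set $F$ of at most $t-8$ words is avoided by some periodic direction word, then it is avoided by a member of $\W_t$.
\end{proposition}
\begin{proof}
Add to $F$ the eight words of length two that are not direction words, and let $x$ be a periodic word of least period that avoids the enlarged set. By Lemmas~\ref{lem-shortest} and~\ref{lem-bispecial}, $x$ is a direction word with at most $t$ bispecial factors and period at most $4^t$. It therefore suffices to list a shift of every such word.

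We search for the sets $\Fac_\ell$ of factors of length $\ell$, for $0\le\ell\le4^t$. The set $\Fac_0$ consists of the empty word, and we branch over the $16$ possibilities for $\Fac_1$. Given $\Fac_\ell$ and $\Fac_{\ell+1}$, we form $\Fac_{\ell+2}$ by considering, for each $v\in\Fac_\ell$, the candidates $avb$ with $av,vb\in\Fac_{\ell+1}$. If $v$ is not bispecial then we include every candidate. This is correct: if, say, $a$ is the only letter that can precede $v$, then it precedes every occurrence of $vb$. If $v$ is bispecial then we branch over the at most $2^{16}$ subsets of the candidates.

We abandon a branch if it meets more than $t$ bispecial words, or if some $\Fac_\ell$ is empty or has more than $4^t$ elements. There are then at most $16\cdot2^{16t}$ branches, each taking time $2^{O(t)}$. At the end of each surviving branch we pick one word of $\Fac_{4^t}$, and put $u^\infty$ on the list for each nonempty prefix $u$ of this word such that $u^\infty$ is a direction word. The branch that follows the factors of $x$ survives, and it puts a shift of $x$ on the list.
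\end{proof}

\section{The Algorithm}\label{sec-algorithm}

The last two sections combine to show that the witnesses can be fixed before the basis is seen.

\begin{theorem}\label{thm-witness}
If the finite set $B$ includes exactly $k$ pin permutations, then $\Av(B)$ contains arbitrarily long proper pin sequences if and only if $\Pin(x)\subseteq\Av(B)$ for some $x\in\W_{56k+8}$.
\end{theorem}
\begin{proof}
Neither condition is affected by discarding the elements of $B$ that are not pin permutations, so assume that $|B|=k$. Sufficiency is clear. For necessity, choose intervals $\sigma_\beta$ as in Proposition~\ref{prop-criterion}(ii), and let $F$ be the set of their shells. The proof of that proposition gives a periodic direction word avoiding $F$, and $|F|\le56k$ by Lemma~\ref{lem-peel}(a). So some $x\in\W_{56k+8}$ avoids $F$. By Lemma~\ref{lem-runs}(a), $\Pin(x)$ contains no $\sigma_\beta$, and hence no $\beta\in B$.
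\end{proof}

It remains to test the witnesses, which can be done greedily.

\begin{lemma}\label{lem-test}
For a permutation $\beta$ and a periodic direction word $x=u^\infty$, it can be decided in time $O(|u|\,|\beta|)$ whether $\beta\in\Pin(x)$. It can be decided in time $O(|\beta|)$ whether $\beta$ is a pin permutation.
\end{lemma}
\begin{proof}
Let $\sigma$ be nonempty. If no shell of $\sigma$ is a factor of $x$, then $\sigma\notin\Pin(x)$ by Lemma~\ref{lem-runs}(a). If $\sigma=\tau*f$ for a factor $f$ of $x$, then by Lemma~\ref{lem-runs}(b), $\sigma\in\Pin(x)$ if and only if $\tau\in\Pin(x)$. So we may start with $\beta$ and repeatedly remove any shell that is a factor of $x$. We have $\beta\in\Pin(x)$ precisely if this ends with the empty permutation.

To find a shell we run the four peelings of Lemma~\ref{lem-peel}, one for each final letter, in lockstep. Each keeps its own copy of the current points in two doubly linked lists, sorted by position and by value, so one step of peeling takes constant time. Each also keeps the set of positions modulo $|u|$ at which the word read so far occurs in $x$. This set is updated in time $O(|u|)$ per letter, and the peeling is dropped if the set becomes empty. A peeling left with at most three points tries its at most $14$ completions in time $O(|u|)$.

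As soon as one peeling finds a shell that is a factor of $x$, we undo the steps of all four and delete the points of that shell from all four copies. If the shell accounts for $m$ points, then each peeling has taken $O(m)$ steps, so this round costs $O(|u|m)$. A round in which all four peelings fail costs $O(|u|\,|\beta|)$ and ends the test. The total is $O(|u|\,|\beta|)$.

The pin permutations form the class $\Pin(x)$ for any infinite direction word $x$ in which every finite direction word occurs infinitely often. The same method applies to this word, with no positions to keep, and this gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
We check the condition of Proposition~\ref{prop-easy}, and find the $k$ pin permutations in $B$ by Lemma~\ref{lem-test}, in time $O(n)$. If $k=0$ then the class contains every proper pin sequence. Otherwise we construct $\W_{56k+8}$ and test each of its members against each of the $k$ pin permutations. There are $2^{O(k)}$ members, each with a repeating block of length $2^{O(k)}$, so this takes time $2^{O(k)}s$. Theorems~\ref{thm-three} and~\ref{thm-witness} then give the answer.
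\end{proof}

The periods in Theorem~\ref{thm-witness} may be too long to serve as certificates, but the intervals in Proposition~\ref{prop-criterion} are not.

\begin{proposition}\label{prop-NP}
The problem of Theorem~\ref{thm-main} lies in NP.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm-three} and Proposition~\ref{prop-easy}, we need only certify condition (ii) of Proposition~\ref{prop-criterion}. Given the intervals $\sigma_\beta$, we list their shells by peeling, and add the eight words of length two that are not direction words. The resulting set has total length $O(n)$. The words avoiding it are recognised by an automaton that can be built in polynomial time (Aho and Corasick~\cite{AC}). An infinite word avoids the set if and only if this automaton has a cycle that can be reached and traversed without completing a forbidden word.
\end{proof}

\section{Hardness}\label{sec-hardness}

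For the lower bounds we use only direction words without the letter $D$. We obtain these from binary words by the substitution
$$
\phi(0)=LU,\qquad\phi(1)=RU.
$$
A similar translation of binary words into pin sequences is used, for other purposes, by Brignall and Vatter~\cite{BV}. The set $B_0$ of Section~\ref{sec-easy} confines us to these words.

\begin{lemma}\label{lem-confine}
If $z$ is an infinite binary word then $\Pin(\phi(z))\subseteq\Av(B_0)$. Conversely, if $x$ is a periodic direction word with $\Pin(x)\subseteq\Av(B_0)$, then $\Pin(\phi(z))\subseteq\Pin(x)$ for some periodic binary word $z$.
\end{lemma}
\begin{proof}
Consider a pin $p_j$ of $\phi(z)$. Every quadrant includes $U$, so by \eqref{eq-quadrant} the pins $p_i$ with $i\ge j+2$ lie above $p_j$, while those with $i\le j-2$ lie below $p_j$ and all on the same side of it. On the other side only $p_{j-1}$ and $p_{j+1}$ can lie below $p_j$, so $p_j$ is not a summit.

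Apart from $p_{j-1}$ and $p_{j+1}$, the pins above and to the left of $p_j$ all have quadrant $\{L,U\}$. Two pins with this quadrant form a decreasing pair unless they are consecutive. Thus an increasing sequence above and to the left of $p_j$ has at most four points, and $234561$ does not occur. By reflection, neither does $165432$.

For the converse, if $x$ does not use $D$ then it has the form $\phi(z)$ after deleting at most one letter. Suppose that $x$ uses only $L$ and $D$, and read any finite initial sequence of its pins backwards. Each point then lies above and to the right of all its predecessors but the last, and the steps between consecutive points go alternately down to the right and up to the left. This describes the pins of a word in $R$ and $U$, so we may take $z=1^\infty$. By reflection, if $x$ uses only $R$ and $D$ then we may take $z=0^\infty$.

In all other cases we find a summit, using \eqref{eq-quadrant} and the fact that every quadrant which occurs does so infinitely often. If $\{L,D\}$ and $\{R,D\}$ both occur, then $p_1$ has infinitely many lower pins on each side. Otherwise we may assume by reflection that $\{R,D\}$ occurs and $\{L,D\}$ does not. Since $x$ uses a letter other than $R$ and $D$, the quadrant $\{R,U\}$ must occur. A late pin with this quadrant has many earlier pins below it to the left, and infinitely many later pins, with quadrant $\{R,D\}$, below it to the right.
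\end{proof}

Among these words, a shell can be recovered from its permutation, apart from its first few letters.

\begin{lemma}\label{lem-rigid}
Let $y$ and $g$ be binary words with $|y|=2$ and $|g|\ge1$, let $z$ be an infinite binary word, and let $\tau$ be a permutation. If $\tau*\phi(yg)\in\Pin(\phi(z))$, then $g$ is a factor of $z$.
\end{lemma}
\begin{proof}
Write $\phi(yg)=f_0\cdots f_m$ and $\sigma=\tau*\phi(yg)$, so $m\ge5$ and $f_m=f_{m-2}=U$. The two highest points of $\sigma$ are $p_m$ and $p_{m-2}$. For $j\in\{m-2,m\}$, (P2) places $p_j$ horizontally between $p_1$ and $p_{j-1}$, so neither of these two points is leftmost or rightmost.

By Lemma~\ref{lem-runs}(a), some shell $h$ of $\sigma$ is a factor of $\phi(z)$. If $h$ ended in $UL$ or $UR$, then its last point would be leftmost or rightmost in $\sigma$ by (P1), and one of the two highest by (P2). Hence $h$ ends in $U$. By Lemma~\ref{lem-peel}(b) it ends in $f_3\cdots f_m=U\phi(g)$, so $g$ is a factor of $z$.
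\end{proof}

A {\it constraint\/} is a tuple $(g_1,\dots,g_r)$ of nonempty binary words, where $1\le r\le3$. A word {\it obeys\/} this constraint if at least one of the $g_i$ is not a factor of it.

\begin{proposition}\label{prop-constraints}
Given $c$ constraints, one can construct in polynomial time an antichain $B$ of at most $64c+|B_0|$ permutations such that $\Av(B)$ contains infinitely many simple permutations if and only if some periodic binary word obeys all the constraints.
\end{proposition}
\begin{proof}
For each constraint $(g_1,\dots,g_r)$ and each of the at most $64$ choices of binary words $y_1,\dots,y_r$ of length two, form the permutation
$$
\beta=\emptyset*\phi(y_1g_1)*\cdots*\phi(y_rg_r)*\phi(a)*\cdots*\phi(a),
$$
where $a$ is the last letter of $g_r$ and the operations are performed from left to right. Each $\phi(a)$ adds one point, and we use just enough of them to give all these permutations a common length of at least $8$. Let $B$ consist of these permutations and the minimal elements of $B_0$.

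By Lemma~\ref{lem-runs}(b), $\beta\in\Pin(\phi(z))$ for every periodic word $z$ that has all the $y_ig_i$ as factors. Such a word exists, so $\beta$ avoids $B_0$ by Lemma~\ref{lem-confine}. As the permutations $\beta$ have equal length and are longer than the elements of $B_0$, the set $B$ is an antichain.

Suppose that the periodic word $z$ obeys all the constraints. If one of the permutations $\beta$ lay in $\Pin(\phi(z))$, then so would each of its partial products $\emptyset*\phi(y_1g_1)*\cdots*\phi(y_ig_i)$, and Lemma~\ref{lem-rigid} would show that every $g_i$ is a factor of $z$. Together with Lemma~\ref{lem-confine}, this gives $\Pin(\phi(z))\subseteq\Av(B)$. By Theorem~\ref{thm-three}, $\Av(B)$ contains infinitely many simple permutations.

Conversely, suppose that $\Av(B)$ contains infinitely many simple permutations. By Theorem~\ref{thm-three} and Proposition~\ref{prop-B0}, it contains arbitrarily long proper pin sequences. Proposition~\ref{prop-criterion} and Lemma~\ref{lem-confine} then give a periodic binary word $z$ with $\Pin(\phi(z))\subseteq\Av(B)$. If all the words $g_i$ of some constraint were factors of $z$, then by periodicity they would extend to factors $y_ig_i$, and the corresponding $\beta$ would lie in $\Pin(\phi(z))$. So $z$ obeys every constraint.
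\end{proof}

The Exponential Time Hypothesis asserts that for some $\delta>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{\delta N})$. Impagliazzo, Paturi, and Zane~\cite{IPZ} proved that it rules out time $2^{o(N+M)}$ for formulas with $N$ variables and $M$ clauses. We therefore take care to use only a linear number of constraints.

\begin{proof}[Proof of Theorem~\ref{thm-main}(b) and (c)]
Take an instance of 3-SAT with variables $\xi_1,\dots,\xi_N$ and $M$ clauses. A {\it gap\/} of a binary word is the number of $0$s between two successive $1$s, and the {\it level\/} of the gap $a$ is $\lceil a/2\rceil$. We let the gap $2i-1$ stand for the literal $\xi_i$ and the gap $2i$ for $\neg\xi_i$. Impose the following one-word constraints, in which $i$ denotes the level of $a$:
\begin{enumerate}[(C1)]
\item $0^{2N+1}$;
\item $10^a10^{2i-1}$, for $1\le a\le2N$;
\item $0^{2i+3}10^a1$, for $0\le a\le2N$;
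\item $110^a1$, for $0\le a\le2N-2$.
\end{enumerate}
For a periodic word, (C1) says that $1$ occurs and that all gaps have level at most $N$. Given this, (C2) says that a gap of level $i\ge1$ is followed by one of level at most $i-1$; (C3) says that a gap of level $i$ is preceded by one of level at most $i+1$; and (C4) says that a gap of level $0$ is followed by one of level $N$. So a periodic word obeys (C1)--(C4) if and only if the levels of its gaps run cyclically through $N,N-1,\dots,1,0$.

For each clause we impose one more constraint. It consists of the words $10^a1$, where $a$ ranges over the gaps that stand for the negations of the literals in the clause.

Given a satisfying assignment, let $a_i$ be the gap that stands for whichever of $\xi_i$ and $\neg\xi_i$ is true. The word
$$
(10^{a_N}10^{a_{N-1}}\cdots10^{a_1}1)^\infty
$$
obeys (C1)--(C4). It also obeys the constraint of each clause, since the clause has a true literal and the gap for the negation of that literal does not occur.

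Conversely, suppose that a periodic word obeys all the constraints. For each $i\ge1$ it has a gap of level $i$. Choose one, and make the literal for which it stands true. If this assignment falsified a clause, then every word in the constraint of that clause would be a factor. So the formula is satisfied.

There are $6N+M+1$ constraints, and their words have length $O(N)$. Proposition~\ref{prop-constraints} therefore produces in polynomial time a basis $B$, with $k\le|B|=O(N+M)$, such that $\Av(B)$ contains infinitely many simple permutations if and only if the formula is satisfiable. With Proposition~\ref{prop-NP} this proves (b). An algorithm running in time $2^{o(k)}n^{O(1)}$ would solve 3-SAT in time $2^{o(N+M)}$, which proves (c).
\end{proof}

\section{Concluding Remarks}\label{sec-conclusion}

\minisec{The base of the exponential}
Theorem~\ref{thm-main} determines the running time only up to the constant in the exponent, and the constant given by our proof is far too large for practical use. Much of the waste comes from counting all $56$ possible shells of each interval, when many of them differ only in their first three letters.

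\begin{question}
Can it be decided in time $2^kn^{O(1)}$ whether a finitely based class contains infinitely many simple permutations?
\end{question}

\minisec{Prime graphs}
Brignall, Choi, Jeong, and Oum~\cite{BCJO} proved that one can decide whether infinitely many prime graphs avoid a given finite set of induced subgraphs. Their algorithm is doubly exponential in the order of the largest forbidden graph, and they suggest that a much faster one may exist. The part of pin sequences is played there by chains, which are encoded by binary words, and the arguments of Section~\ref{sec-periodic} work over any fixed alphabet. Lemma~\ref{lem-peel} does not carry over as it stands, because a disjoint union of paths may have any of its components added last.

\begin{question}
Does the analogue of Theorem~\ref{thm-main} hold for prime graphs?
\end{question}

\end{document}
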